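\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\Gr}{\mathsf G}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Flat tori and Fuchsian groups]{Flat tori with two conical points\\ and Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

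\begin{document}

\begin{abstract}
Ghazouani and Pirio showed that the algebraic leaves of Veech's foliation on $\mathscr M_{1,2}$ are the modular curves $Y_1(N)$, each with a hyperbolic conifold structure depending on a parameter $\alpha\in\,]0,1[$. They gave a sufficient condition for its holonomy group to be discrete, and asked for all the pairs $(N,\alpha)$ for which this group is discrete, or arithmetic.

We answer both questions. The group is discrete if and only if $N/\alpha$ is an integer divisible by $\lcm(1,\ldots,N-1)$ (by $3$ when $N=4$), or $(N,\alpha)=(5,5/6)$. It is arithmetic for exactly seven pairs. More generally, we decide discreteness for the monodromy of the underlying elliptic hypergeometric integrals for every real non-integral exponent~$\alpha$.

We also prove that each non-arithmetic lattice in the list is its own commensurator and that, with a single coincidence, these lattices are pairwise incommensurable.
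\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{\bf Previous works}

\subsubsection{}
The moduli spaces of flat spheres with prescribed cone angles less than $2\pi$ carry complex hyperbolic structures \cite{DM,Thurston}. The holonomy group is a lattice when the metric completion is an orbifold, but it can also be a lattice in other cases. Finding all of them is a separate problem. It was solved by Knapp \cite{Knapp} for triangle groups and by Mostow \cite{Mostow} in higher dimension. In dimension one there are several infinite families of such additional groups.

\subsubsection{}
In positive genus, Veech \cite{Veech} foliates the moduli space of flat surfaces by the level sets of the linear holonomy. For tori with two conical points, of angles $2\pi(1\pm\alpha)$ with $0<\alpha<1$, the leaves are hyperbolic surfaces. Ghazouani and Pirio \cite{GP} proved that the algebraic leaves are the modular curves $Y_1(N)$, $N\geq2$. The developing map of such a leaf is a ratio of two {\bf elliptic hypergeometric integrals}
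\begin{equation}\label{E:int}
\int_{\boldsymbol\gamma}\left(\frac{\theta(u,\tau)}{\theta(u-1/N,\tau)}\right)^{\alpha}du\,,
\end{equation}
where $\boldsymbol\gamma$ is a twisted cycle on the punctured elliptic curve. The {\bf holonomy group} $\bG_1(N)^\alpha\subset{\rm PSL}_2(\R)$ of the leaf is the projective monodromy group of these cycles.

The main theorem of \cite{GP} on these leaves says that the hyperbolic structure extends to a conifold structure $X_1(N)^\alpha$ on the compact modular curve. Let $[a/c]$ be a cusp, with $a$ and $c$ coprime, and reduce $c$ modulo $N$. The angle at this cusp is $0$ if $c=0$, and otherwise it is
\begin{equation}\label{E:angles}
2\pi\,\frac{\alpha}{N}\,e_c\,,\qquad
e_c=\begin{cases}\;1&\text{if }(N,c)=(4,2),\\
\;\lcm(c,N-c)&\text{otherwise.}\end{cases}
\end{equation}
(The first line corrects the formula in the arXiv version of \cite{GP}: the irregular cusp of $\Gamma_1(4)$ has width $1$, not $2$. We recover \eqref{E:angles} in \S\ref{S:local}.) The least common multiple of the $e_c$ is
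$$
L_N=\lcm(1,2,\ldots,N-1)\quad\text{if }N\neq4,\qquad\qquad L_4=3\,.
$$
So $X_1(N)^\alpha$ is an orbifold exactly when $N/\alpha\in L_N\Z$, and $\bG_1(N)^\alpha$ is then a lattice. It is also known to be an arithmetic lattice when $N/\alpha\in\{3,4,6\}$, see \cite{GPgeom}.

\subsubsection{}
Problems (P2) and (P3) of \cite[\S6.3]{GP} ask for all the pairs $(N,\alpha)$ such that $\bG_1(N)^\alpha$ is discrete, respectively arithmetic. For $N\leq4$ these are questions about triangle groups, which the classical lists settle, as is observed there. For general $N$, the analogy with Knapp's theorem led Ghazouani and Pirio to expect many discrete groups beyond the orbifold ones.

Among later works, Sauvaget \cite{Sauvaget} proved the finiteness of Veech's volumes in every genus. Yu and Zhong \cite{YZ} determined the commensurability classes of the higher dimensional arithmetic groups found in \cite{GPgeom}, and they record that a general discreteness criterion is lacking. We know of no $N\geq5$ for which (P2) has been solved.

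\subsection{\bf Results}

\subsubsection{}
Our first result solves (P2). Over all levels and all angles, just one discrete group does not come from an orbifold.

\begin{thm}\label{T:main}
Let $N\geq2$ and $\alpha\in\,]0,1[$. The group $\bG_1(N)^\alpha$ is discrete if and only if
\begin{enumerate}
\item either $N/\alpha$ is an integer divisible by $L_N$;
\item or $(N,\alpha)=(5,5/6)$.
\end{enumerate}
In the first case it uniformizes the orbifold $X_1(N)^\alpha$. In the second it is conjugate to ${\rm PSL}_2(\Z)$. In all other cases it is dense in ${\rm PSL}_2(\R)$.
\end{thm}

\subsubsection{}
The twisted cycles in \eqref{E:int} make sense for every $\alpha\in\R\setminus\Z$. Their monodromy group is still a subgroup of ${\rm PSL}_2(\R)$, and we keep the notation $\bG_1(N)^\alpha$ for it (see \S\ref{S:rep}). We deduce Theorem \ref{T:main} from the classification in this whole range.

\begin{thm}\label{T:real}
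Let $N\geq2$ and $\alpha\in\R\setminus\Z$. The group $\bG_1(N)^\alpha$ is discrete if and only if
$$
\alpha/N\equiv\pm1/d \mod \Z
$$
for a positive integer $d$ which is a multiple of $L_N$ or belongs to $\{2,3,4,6\}$. It is then a non-cocompact lattice.
\end{thm}

\subsubsection{}
Up to conjugation by an isometry, these lattices are thus the groups $\bG_1(N)^{N/d}$ with $d$ as above and $d\nmid N$. The next result solves (P3) and sorts the non-arithmetic ones up to commensurability. Commensurability is meant up to conjugation by an isometry of the hyperbolic plane.

\begin{thm}\label{T:arith}
Let $\bG=\bG_1(N)^{N/d}$ be one of these lattices.
\begin{enumerate}
\item Its invariant trace field is $\Q(\cos(2\pi/d))$. It is arithmetic if and only if $d\in\{2,3,4,6\}$.
\item If $\bG$ is not arithmetic, it is equal to its commensurator in ${\rm PSL}_2(\R)$.
\item Distinct pairs $(N,d)$ with $d\notin\{2,3,4,6\}$ give incommensurable lattices, except for $(3,18)$ and $(4,9)$, which both give the triangle group $(3,9,\infty)$.
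\end{enumerate}
\end{thm}

In particular, exactly seven pairs with $0<\alpha<1$ give an arithmetic group. All seven give triangle groups:
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$N$&2&2&2&3&3&4&5\\ \hline
$\alpha$&$2/3$&$1/2$&$1/3$&$3/4$&$1/2$&$2/3$&$5/6$\\ \hline
type&$(2,3,\infty)$&$(2,4,\infty)$&$(2,6,\infty)$&$(2,3,\infty)$&$(3,3,\infty)$&$(2,6,\infty)$&$(2,3,\infty)$\\ \hline
\end{tabular}
\end{center}

\subsection{\bf Organization of the paper}
{\bf Section \ref{S:not}} fixes the notation. In {\bf Section \ref{S:period}} we attach a period map to each real non-integral $\alpha$. Its critical points are the zeros of an Eisenstein series of weight one, and we compute its exponents at the cusps.

In {\bf Section \ref{S:crit}} we show that, if the monodromy is discrete, then $\alpha$ is rational and the period maps of all the Galois conjugates factor through that of $\alpha$. Their local exponents are therefore integer multiples of those of $\alpha$. In {\bf Section \ref{S:class}} we turn this into a proof of Theorems \ref{T:real} and \ref{T:main}. {\bf Section \ref{S:comm}} proves Theorem \ref{T:arith}. No generators of $\Gamma_1(N)$ are needed at any point.

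\subsection{\bf Remarks, notes and references}

\subsubsection{}
The forms used in Section \ref{S:period} are Riemann--Wirtinger integrands in the sense of Mano \cite{Mano}. Their twisted cohomology is described in \cite{MW}, and related Fuchsian systems on modular curves are studied in \cite{ManoK}. Proposition \ref{P:Lambda} is a twisted form of Rauch's variational formula, close to the formulae of Forni \cite{Forni}.

\subsubsection{}
The use of the Galois conjugates of a hypergeometric local system goes back to \cite{DM}. Their period maps give the modular embeddings of Cohen and Wolfart \cite{CW}; see also McMullen \cite{McM}. Proposition \ref{P:Phi} is an instance of the known uniqueness principle for equivariant harmonic maps (compare \cite{CS}), and we prove it directly. It shows in passing that the lattices of Theorem \ref{T:real} admit modular embeddings; see \cite{Stover} for this notion and for cocompact examples.

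\subsubsection{}
This paper deals only with tori with two conical points. Section numbers quoted from \cite{GP} are those of its arXiv version.

\section{\bf Notations and preliminary material}\label{S:not}

\subsection{\bf Elliptic curves and theta functions}\label{S:theta}
\begin{itemize}
\item $\HH$ and $\D$ are the upper half-plane and the unit disk, with curvature $-1$.
\item For $\tau\in\HH$ we set $q=e^{2i\pi\tau}$ and $E_\tau=\CC/(\Z+\Z\tau)$. A dot denotes $\partial/\partial\tau$.
\item We write $u=x+y\tau$ with $x,y$ real, and $\xi=e^{2i\pi u}$. The mean of a function $F$ on $E_\tau$ is $\langle F\rangle=\int_0^1\!\int_0^1F\,dx\,dy$.
\item $b$ is the $1$-periodic function equal to $y(1-y)$ on $[0,1]$.
\item $\theta(u)=2q^{1/8}\sin(\pi u)\prod_{n\geq1}(1-q^n)(1-q^n\xi)(1-q^n/\xi)$.
\item $\Gr(u)=|q|^{y^2/2-1/8}\,|\theta(u)|$ is a function on $E_\tau$, and $\Gr_0=\lim_{u\to0}\Gr(u)/|u|$. Since $\log\Gr$ is a Green function, an isomorphism of elliptic curves multiplies $\Gr$ by a constant. The product formula gives, uniformly for $\Ima\tau\geq1$,
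\begin{equation}\label{E:G}
\Gr(u)\asymp|q|^{-b(y)/2}\min\big(1,\dist(u,\Z+\Z\tau)\big),\qquad \Gr_0\asymp1\,.
\end{equation}
\item $Z(u)=2\,\partial_u\log\Gr=\theta'(u)/\theta(u)+2i\pi y$ is an odd integrable function on $E_\tau$, so $\langle Z\rangle=0$. For $x\in\R\setminus\Z$,
\begin{equation}\label{E:Z1}
Z(x)=\pi\cot(\pi x)+4\pi\sum_{n\geq1}\frac{q^n}{1-q^n}\sin(2\pi nx)\,.
\end{equation}
For fixed $x\in\R$ and $0<y<1$, as $\Ima\tau\to\infty$,
\begin{equation}\label{E:Z2}
Z(x+y\tau)\to2i\pi\big(y-\tfrac12\big),\qquad Z\big(x+\tfrac\tau2\big)=4\pi q^{1/2}\sin(2\pi x)+O(q)\,.
\end{equation}
\end{itemize}

\subsection{\bf Modular curves}\label{S:mod}
Our reference is \cite{DS}.
\begin{itemize}
\item $N\geq2$ is fixed, $\overline\Gamma_1(N)$ is the image of $\Gamma_1(N)$ in ${\rm PSL}_2(\Z)$, and $X_1(N)$ is the compactification of $Y_1(N)=\HH/\overline\Gamma_1(N)$.
\item If $\gamma\in{\rm SL}_2(\Z)$ has bottom row $(c,k)$, then
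\begin{equation}\label{E:iso}
\big(E_{\gamma\tau},\,1/N\big)\simeq\big(E_\tau,\,(c\tau+k)/N\big)\,.
\end{equation}
The {\bf type} of the cusp $\cc=[\gamma\infty]$ is $t=c/N$. It is defined modulo $\Z$ and up to sign, and every $c$ occurs.
\item The {\bf width} of $\cc$ is the integer $w$ such that $q^{1/w}$ is a local coordinate at $\cc$. It equals $N/\gcd(c,N)$, except that $w=1$ if $N=4$ and $t=1/2$. In that case the stabilizer of $1/2$ is generated by $\left[\begin{smallmatrix}1&-1\\4&-3\end{smallmatrix}\right]$.
\item Orders of modular forms at cusps are measured in powers of $q$.
\item $Y_1(N)$ has one elliptic point, of order $N$, if $N=2,3$, and none otherwise. For $N=2,3,4,5$, the curve $X_1(N)$ has genus $0$ and $2,2,3,4$ cusps respectively. The index of $\overline\Gamma_1(N)$ is $12$ for $N=5$, and at least $12$ for $N\geq5$.
\end{itemize}

\subsection{\bf Fuchsian groups}\label{S:fuchs}
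Let $\Gamma$ be a non-cocompact lattice in ${\rm PSL}_2(\R)$.
\begin{itemize}
\item Its {\bf invariant trace field} $\Q(\tr^2g:g\in\Gamma)$ is a commensurability invariant \cite{MR}.
\item If $\Gamma$ is arithmetic, this field is $\Q$. If $\tr^2g\in\Z$ for all $g\in\Gamma$, then $\Gamma$ is arithmetic \cite{Takeuchi,MR}.
\item If $\Gamma$ is not arithmetic, its commensurator is discrete \cite{Margulis}.
\item The area of $\HH/\Gamma$ is at least $\pi/3$, with equality only for the conjugates of ${\rm PSL}_2(\Z)$. This follows from the Gauss--Bonnet formula.
\end{itemize}

\section{\bf Twisted cohomology and the period map}\label{S:period}

\subsection{\bf The monodromy representation}\label{S:rep}

\subsubsection{}
Let $\alpha\in\R\setminus\Z$, and set $\mu=e^{2i\pi\alpha/N}$ and $P=1/N$. The coordinates $(x,y)$ identify all the curves $E_\tau\setminus\{0,P\}$ with one surface $S$. The elliptic function $F=(\theta(u)/\theta(u-P))^N$ has divisor $N[0]-N[P]$. The class $\chi\in H^1(S,\Z)$ of $dF/(2i\pi F)$ does not depend on $\tau$.

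A {\bf twisted form} is a multivalued form on $S$ whose monodromy is the character $\mu^\chi$. This is the monodromy of the integrand $F^{\alpha/N}du$ of \eqref{E:int}. Let $H_\mu$ be the first cohomology group of the twisted forms. It is dual to the space of twisted cycles, and it is the group cohomology of $\pi_1(S)$ with coefficients in this character. The character is non-trivial and $S$ has Euler characteristic $-2$, so $\dim H_\mu=2$.

For $\gamma\in\Gamma_1(N)$, the isomorphism \eqref{E:iso} is a linear diffeomorphism of $S$. It preserves $\chi$, because $F$ is determined up to a constant by its divisor. It therefore acts on $H_\mu$, up to multiplication by a power of $\mu$. We obtain
$$
\rho_\mu:\Gamma_1(N)\longrightarrow{\rm PGL}(H_\mu)\,.
$$
By definition, $\bG_1(N)^\alpha$ is the image of $\rho_\mu$. We write $\bG^\alpha$ for short.

\subsubsection{}\label{S:galois}
Applying a field automorphism $\sigma$ of $\CC$ to cocycles gives a semilinear bijection $H_\mu\to H_{\sigma\mu}$. This induces an isomorphism $\sigma_*:{\rm PGL}(H_\mu)\to{\rm PGL}(H_{\sigma\mu})$ of abstract groups, and
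\begin{equation}\label{E:galois}
\sigma_*\circ\rho_\mu=\rho_{\sigma\mu}\,.
\end{equation}
For complex conjugation, $\sigma_*$ is continuous. So we may replace $\alpha$ by $-\alpha$ or by $\alpha+N$, and {\it we assume from now on that $0<\alpha\leq N/2$}. We write
$$
\alpha=j+s\qquad\text{with}\quad j\in\Z,\quad 0\leq j<N/2,\quad 0<s<1\,.
$$

Suppose that $\mu$ is a root of unity, of order $d$. Then $d\nmid N$, since $\alpha\notin\Z$. The {\bf conjugates} of $\alpha$ are the numbers $\alpha'=aN/d$ with $a$ prime to $d$ and $0<a\leq d/2$. None is an integer, and each corresponds to some $\sigma\mu$. The cocycles with values in $\Z[\mu]$ define a $\Z[\mu]$-form of $H_\mu$ which is invariant under the monodromy. Hence
\begin{equation}\label{E:traces}
\tr^2g/\det g\in\Z[\mu]\qquad\text{for all }g\in\bG^\alpha.
\end{equation}

\subsubsection{}
The monodromy around the two punctures is $\mu^{\pm N}\neq1$. So $H_\mu$ is also the cohomology with compact support. It carries the hermitian form
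$$
h(\eta,\eta')=\frac i2\int_S\eta\wedge\overline{\eta'}\,,
$$
which is invariant under the monodromy.

Call a closed twisted $1$-form {\bf tame} if it is $O(\varrho^{\kappa-1})$ for some $\kappa>0$, where $\varrho$ is the distance to the punctures. The integral above computes $h$ on tame forms too. Indeed, near a puncture such a form has a unique twisted primitive. This primitive is $O(\varrho^\kappa)$, as one sees by integrating around a circle. So the boundary terms in Stokes' formula tend to zero.

\subsection{\bf The period map}

\subsubsection{}
We set $\omega=\phi\,du$ and $\omega^\vee=\phi^\vee du$, where
\begin{align*}
\phi(u)&=\theta(u)^{s-1}\,\theta(u-P)^{-s}\,\theta(u+jP)\,,\\
\phi^\vee(u)&=\theta(u)^{-s}\,\theta(u-P)^{s-1}\,\theta\big(u-(j+1)P\big)\,.
\end{align*}
The functions $\phi\,F^{-\alpha/N}$ and $\phi^\vee F^{\alpha/N}$ are elliptic. Thus $\omega$ and $\overline{\omega^\vee}$ are tame twisted forms. They are orthogonal for $h$, and since $|\phi^\vee(u)|=|\phi(P-u)|$ we have
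$$
h(\omega,\omega)=-h\big(\overline{\omega^\vee},\overline{\omega^\vee}\big)=\Ima\tau\cdot\big\langle|\phi|^2\big\rangle>0\,.
$$
So $h$ has signature $(1,1)$. Choose coordinates on $H_\mu$ in which $h=|v_0|^2-|v_1|^2$. The positive lines then form the disk $\D$, and $\bG^\alpha\subset\Aut(\D)\simeq{\rm PSL}_2(\R)$.

The coordinates $v_0,v_1$ of $[\omega]$ are holomorphic in $\tau$. The {\bf period map} is
$$
V_\alpha=v_1/v_0:\HH\longrightarrow\D\,.
$$
The line $\CC\omega$ depends only on $(E_\tau,0,P)$, so $V_\alpha$ is $\rho_\mu$-equivariant. If $0<\alpha<1$, then $\omega$ is the integrand of \eqref{E:int}, and $V_\alpha$ is the developing map of Veech's hyperbolic structure \cite[\S4.4]{GP}. If $j\geq1$, then $|\omega|^2$ is a flat metric with three cone angles $2\pi s$, $2\pi(1-s)$ and $4\pi$.

\subsubsection{}
Let $\Lambda_\alpha=2\Ima\tau\,|\dot V_\alpha|/(1-|V_\alpha|^2)$ be the norm of $dV_\alpha$ for the hyperbolic metrics.

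\begin{prop}\label{P:Lambda}
One has $2\,|v_0\dot v_1-v_1\dot v_0|=|\langle\phi\phi^\vee\rangle|$, and hence
$$
\Lambda_\alpha=\big|\langle\phi\phi^\vee\rangle\big|\,\big/\,\big\langle|\phi|^2\big\rangle\,.
$$
\end{prop}

\begin{proof}
Differentiate $\omega=\phi(x+y\tau,\tau)(dx+\tau\,dy)$ with $x,y$ fixed. This gives a closed twisted form $\dot\omega$, equal to $\phi\,dy$ plus a multiple of $du$. It is tame, because the derivative $y$ of the local coordinate $u$ (or $u-P$) at a puncture is $O(\varrho)$. We have $\dot\omega\wedge\omega^\vee=-\phi\phi^\vee dx\wedge dy$, so
$$2\,\big|h\big(\dot\omega,\overline{\omega^\vee}\big)\big|=\big|\langle\phi\phi^\vee\rangle\big|\,.$$
The class of $\overline{\omega^\vee}$ is orthogonal to $(v_0,v_1)$ and has the opposite norm. So it equals $(\bar v_1,\bar v_0)$ up to a factor of modulus $1$. This gives the first formula. The second follows on dividing by $|v_0|^2-|v_1|^2=\Ima\tau\,\langle|\phi|^2\rangle$.
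\end{proof}

\subsubsection{}
We set $K_0=1$ and
$$
K_j=Z(jP)-Z\big((j+1)P\big)\qquad\text{for }1\leq j<N/2\,.
$$
For $j\geq 1$ this is a classical Eisenstein series. It is a holomorphic modular form of weight one for $\Gamma_1(N)$, as follows from \S\ref{S:theta}.

If $j=0$, then $\phi\phi^\vee=1$. If $j\geq1$, then $\phi\phi^\vee$ is an elliptic function with simple poles at $0$ and $P$, and it vanishes at $-jP$. Therefore
$$
\phi\phi^\vee=R\cdot\big(Z(u)-Z(u-P)+K_j\big)\qquad\text{and}\qquad\langle\phi\phi^\vee\rangle=R\,K_j\,,
$$
where $R$ is the residue at $0$. Since $P$ is real, we find
\begin{equation}\label{E:intrinsic}
|\phi|=\frac{\Gr(u+jP)}{\Gr(u)^{1-s}\,\Gr(u-P)^{s}}\,,\qquad
\big|\langle\phi\phi^\vee\rangle\big|=\frac{\Gr(jP)\,\Gr\big((j+1)P\big)}{\Gr_0\,\Gr(P)}\,|K_j|\,,
\end{equation}
the second formula being for $j\geq1$.

\begin{lemma}\label{L:K}
\begin{enumerate}
\item The forms $K_j$ with $1\leq j<N/2$ are linearly independent.
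\item $K_j$ vanishes at a cusp of type $t$ if and only if
\begin{equation}\label{E:exc}
4\mid N,\qquad j=N/2-1\qquad\text{and}\qquad t=1/2\,.
\end{equation}
Its order is then $1/2$.
\item $V_\alpha$ is not constant, and its local degree at $\tau\in\HH$ is $1+\ord_\tau K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m$ be the largest integer less than $N/2$. The functions $n\mapsto\sin(2\pi nk/N)$, $1\leq k\leq m$, are independent. By \eqref{E:Z1}, so are $Z(P),\ldots,Z(mP)$. Moreover $Z((m+1)P)$ is $0$ or $-Z(mP)$. So $K_1,\ldots,K_m$ are obtained from them by an invertible triangular matrix.

(2) Let $j\geq1$. By \eqref{E:iso}, we have to examine $Z(jP)-Z((j+1)P)$ for $P=t\tau+k/N$, using \eqref{E:Z1} and \eqref{E:Z2}. If $t\in\Z$, the limit is a difference of two distinct cotangents. If none of $t$, $jt$, $(j+1)t$ is an integer, it is a difference of two distinct imaginary numbers.

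In the remaining case, exactly one of $jt$ and $(j+1)t$ is an integer. One term then has a real limit and the other an imaginary limit. Both vanish if and only if one of the two points is $1/2\in E_\tau$ and the other has $y\equiv1/2$. As $P$ has order $N$ and $j<N/2$, this amounts to \eqref{E:exc}. In that case $Z((j+1)P)=0$ and $jP$ is not a $2$-torsion point, so \eqref{E:Z2} gives the order.

(3) By Proposition \ref{P:Lambda} and \eqref{E:intrinsic}, $\Lambda_\alpha$ is the product of $|K_j|$ and a positive continuous function on $\HH$.
\end{proof}

\subsection{\bf The exponents at the cusps}\label{S:local}

\subsubsection{}
Let $\cc=[\gamma\infty]$ be a cusp of type $t$ and width $w$.

\begin{prop}\label{P:exp}
As $\Ima\tau\to\infty$, the ratio $\log\Lambda_\alpha(\gamma\tau)/\log|q|$ tends to
\begin{equation}\label{E:exp}
\epsilon_\alpha(\cc)=\tfrac12\,\big|(2s-1)\,b(t)+b\big((j+1)t\big)-b(jt)\big|+\ord_\cc K_j\,.
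\end{equation}
In particular, $\epsilon_\alpha(\cc)=\alpha\,b(t)$ if $0<\alpha<1$.
\end{prop}

\begin{proof}
The right-hand sides of \eqref{E:intrinsic} do not change when $\Gr$ is multiplied by a constant or when $u$ is rescaled. So they compute $\Lambda_\alpha(\gamma\tau)$ when evaluated on $E_\tau$ with $P=t\tau+k/N$. Consider the function
$$
\psi(y)=\tfrac12\big((1-s)\,b(y)+s\,b(y-t)-b(y+jt)\big)
$$
on $\R/\Z$. Its quadratic terms cancel, so it is piecewise affine. It is concave away from $0$ and $t$, so its minimum is $\psi_0=\min(\psi(0),\psi(t))$.

By \eqref{E:G}, $|\phi|^2$ is comparable to $|q|^{2\psi(y)}$ times a function of bounded mean, because the singularities at $0$ and $P$ are integrable and stay apart. Thus $\langle|\phi|^2\rangle=O(|q|^{2\psi_0})$. For a lower bound, integrate over a small disk of fixed radius around $0$ or $P$, whichever gives the minimum. This yields a constant times $|q|^{2\psi_0}/\Ima\tau$. Hence
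$$
\log\big\langle|\phi|^2\big\rangle=2\psi_0\log|q|+O(\log\Ima\tau)\,.
$$
Next, $\psi(0)+\psi(t)=\frac12\big(b(t)-b(jt)-b((j+1)t)\big)$. So \eqref{E:G} and \eqref{E:intrinsic} give
$$
\big|\langle\phi\phi^\vee\rangle\big|\asymp|q|^{\psi(0)+\psi(t)+\ord_\cc K_j},
$$
and this also holds for $j=0$. By Proposition \ref{P:Lambda}, the limit is $|\psi(0)-\psi(t)|+\ord_\cc K_j$, which is \eqref{E:exp}.
\end{proof}

\subsubsection{}
We call $\epsilon_\alpha(\cc)$ the {\bf exponent} at $\cc$. It determines the local form of the period map. Set $z=q^{1/w}$, and call {\it unit} a holomorphic function of $z$ which does not vanish at $0$.

\begin{lemma}\label{L:local}
\begin{enumerate}
\item If $\epsilon_\alpha(\cc)=0$, the local monodromy at $\cc$ is parabolic. For a suitable identification $\D\simeq\HH$, the function $\exp(2i\pi V_\alpha(\gamma\tau))$ is $z$ times a unit.
\item If $\epsilon_\alpha(\cc)>0$, then, up to an automorphism of $\D$, the function $V_\alpha(\gamma\tau)$ is $z^{w\epsilon_\alpha(\cc)}$ times a unit.
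\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=V_\alpha\circ\gamma$ and $W(\tau+w)=M\,W(\tau)$. By the Schwarz--Pick lemma, $\dist(W(\tau),MW(\tau))\to0$ as $\Ima\tau\to\infty$. So $M$ is not hyperbolic.

If $M$ is parabolic, normalize it to be a translation by $\pm1$ of $\HH$. Then $\exp(2i\pi W)$ is a bounded holomorphic function of $z\neq0$ with winding number $\pm1$. So it has a simple zero at $0$. It follows that $\Lambda_\alpha(\gamma\tau)\to1$ and $\epsilon_\alpha(\cc)=0$.

Otherwise, normalize $M$ to be the rotation of angle $2\pi\nu_0$ about $0$, with $0\leq\nu_0<1$. The function $z^{-\nu_0}W$ is single-valued and $o(1/|z|)$, so it is holomorphic at $0$. If $\nu_0=0$, its value there lies in $\D$ by the maximum principle, and we move it to the origin. Then $W$ is $z^\nu$ times a unit, with $\nu>0$. So $\Lambda_\alpha(\gamma\tau)\asymp\Ima\tau\,|z|^\nu$, and $\nu=w\epsilon_\alpha(\cc)$.
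\end{proof}

For $0<\alpha<1$, the cone angle at $\cc$ is therefore $2\pi w\,\alpha\,b(t)$. This is \eqref{E:angles}.

\section{\bf Some consequences of discreteness}\label{S:crit}

In this section $\Delta$ is a discrete subgroup of $\Aut(\D)$ which contains $\bG^\alpha$. It will be $\bG^\alpha$ itself in the classification, and the commensurator of $\bG^\alpha$ in Section \ref{S:comm}.

\subsection{\bf A finite map}

\begin{lemma}\label{L:f}
The number $\alpha$ is rational and $\Delta$ is a non-cocompact lattice. The period map induces a non-constant holomorphic map
$$
f:X_1(N)\longrightarrow X_\Delta
$$
onto the compactification of $\D/\Delta$. The points sent to cusps are the cusps of exponent~$0$.
\end{lemma}

\begin{proof}
The elliptic elements of $\Delta$ have finite order. By Lemma \ref{L:local}, all the exponents are then rational. Formula \eqref{E:exp} with $t=1/N$ gives $s\in\Q$.

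A cusp of exponent $0$ gives a parabolic element of $\Delta$. Hence it gives an end of $\D/\Delta$ which is a punctured disk of finite area. There is at least one such cusp, namely $[\infty]$. Let $X_\Delta$ be the Riemann surface obtained by filling in these punctures. By Lemma \ref{L:local}, the map $Y_1(N)\to\D/\Delta$ extends to a holomorphic map $X_1(N)\to X_\Delta$. It is not constant, so it is onto and $X_\Delta$ is compact.
\end{proof}

Let $\cc$ be a cusp of positive exponent, and let $n$ be the order of the stabilizer in $\Delta$ of a point above $f(\cc)$. By Lemma \ref{L:local},
\begin{equation}\label{E:degree}
\deg_\cc f=n\,w\,\epsilon_\alpha(\cc)\,.
\end{equation}

\subsection{\bf Factorization of the conjugate period maps}

\begin{prop}\label{P:Phi}
Let $\alpha'$ be a conjugate of $\alpha$. There are a holomorphic map $\Phi:\D\to\D$ and a homomorphism $\varphi:\Delta\to\Isom(\D)$ such that
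$$
V_{\alpha'}=\Phi\circ V_\alpha\qquad\text{and}\qquad\Phi\circ\delta=\varphi(\delta)\circ\Phi\quad\text{for all }\delta\in\Delta\,.
$$
\end{prop}

\begin{proof}
{\it The homomorphism.} Choose $\sigma$ with $\sigma\mu=\mu':=e^{2i\pi\alpha'/N}$. Both $\bG^\alpha$ and $\Delta$ are lattices by Lemma \ref{L:f}. So $\bG^\alpha$ contains a subgroup $\Delta_0$ which is normal and of finite index in $\Delta$. The parabolic elements of $\Delta_0$ have infinitely many distinct fixed points, and so do those of $\sigma_*\Delta_0\subset\bG^{\alpha'}$. The latter points lie on $\partial\D$ and are permuted by $\sigma_*\Delta$. Hence $\sigma_*\Delta$ preserves $\partial\D$. The stabilizer of this circle in ${\rm PGL}_2(\CC)$ is identified with the full isometry group of $\D$. This defines $\varphi$, and $\varphi\circ\rho_\mu=\rho_{\mu'}$ by \eqref{E:galois}.

{\it A multivalued map.} Remove from $X_\Delta$ its cusps and elliptic points, the critical values of $f$, and the images of the cusps and elliptic points of $X_1(N)$. Let $U$ be what remains, and $\Omega\subset\D$ its preimage. The set $\D\setminus\Omega$ is closed and discrete. For $\zeta\in\Omega$, consider the set
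$$
\Phi(\zeta)=\big\{\varphi(\delta)\,V_{\alpha'}(\tau)\;\big|\;\delta\in\Delta,\ \tau\in\HH,\ \delta\,V_\alpha(\tau)=\zeta\big\}\subset\D\,.
$$
For $\gamma\in\Gamma_1(N)$, the pairs $(\delta,\tau)$ and $(\delta\rho_\mu(\gamma)^{-1},\gamma\tau)$ give the same point. So $\Phi$ has one local branch $\varphi(\delta)\circ V_{\alpha'}\circ V_\alpha^{-1}\circ\delta^{-1}$ for each sheet of the finite covering $f^{-1}(U)\to U$. Each branch is non-constant and holomorphic or antiholomorphic. It can be continued along every path in $\Omega$.

We have $\Phi(\delta\zeta)=\varphi(\delta)\Phi(\zeta)$. So the hyperbolic diameter of $\Phi(\zeta)$ is a continuous function $\ell$ on $U$. We claim that $\ell=0$.

{\it The diameter is constant.} The branches are harmonic maps, and the distance is a convex function on $\D\times\D$. So the distance between two branches is subharmonic, and hence so is $\ell$. By the Schwarz--Pick lemma on the universal cover of $U$, the function $\ell$ is $2$-Lipschitz for the complete hyperbolic metric of $U$. In a coordinate $z$ at a puncture, we get
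$$\ell=O\big(\log\log(1/|z|)\big)=o\big(\log(1/|z|)\big).$$
So $\ell$ extends to a subharmonic function on the compact surface $X_\Delta$, and it is constant.

{\it The constant is zero.} Suppose $\ell>0$, and let $\Phi_1,\Phi_2$ be two branches realizing the diameter at some point. By the maximum principle, $\dist(\Phi_1,\Phi_2)=\ell$ near this point. The Hessian of the distance takes the value
$$
\big((n_1^2+n_2^2)\cosh\ell-2n_1n_2\big)/\sinh\ell
$$
on a pair of vectors whose components normal to the connecting geodesic are $n_1,n_2$. This is positive definite in $(n_1,n_2)$. As $(\Phi_1,\Phi_2)$ is harmonic, the Laplacian of $\dist(\Phi_1,\Phi_2)$ is the trace of the pull-back of this Hessian. It vanishes, so $d\Phi_1$ has real rank at most $1$ on an open set. Since $\Phi_1$ is holomorphic or antiholomorphic, it is constant, which is a contradiction.

Thus $\Phi$ is single-valued. It satisfies $\Phi\circ V_\alpha=V_{\alpha'}$ on $V_\alpha^{-1}(\Omega)$, so it is holomorphic on an open subset of the connected set $\Omega$, hence on all of $\Omega$. Being bounded, it extends to $\D$.
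\end{proof}

Let $X^\circ$ be the complement in $X_1(N)$ of the cusps where $\epsilon_\alpha=0$. For $p\in X^\circ$, let $m_{\alpha'}(p)$ be the local degree of $\Phi$ at a point of $\D$ above $f(p)$. By equivariance, it does not depend on the choice of that point.

\begin{coro}\label{C:m}
The function $m_{\alpha'}$ takes positive integer values and is constant on the fibers of $f$. With $j'=\lfloor\alpha'\rfloor$, its values at a point $[\tau]\in Y_1(N)$ and at a cusp $\cc\in X^\circ$ are
$$
m_{\alpha'}([\tau])=\frac{1+\ord_\tau K_{j'}}{1+\ord_\tau K_j}\qquad\text{and}\qquad m_{\alpha'}(\cc)=\frac{\epsilon_{\alpha'}(\cc)}{\epsilon_\alpha(\cc)}\,.
$$
\end{coro}

\begin{proof}
The first sentence holds by definition. The formulae follow from $V_{\alpha'}=\Phi\circ V_\alpha$, by Lemma \ref{L:K}(3) and Lemma \ref{L:local}.
\end{proof}

\section{\bf The discrete holonomy groups}\label{S:class}

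\subsection{\bf The condition of Theorem \ref{T:real} is sufficient}
If $d\in\{2,3,4,6\}$, then $\Z[\mu]$ is a principal ring and is discrete in $\CC$. By \S\ref{S:galois}, $\bG^\alpha$ lies in a conjugate of ${\rm PGL}_2(\Z[\mu])$, so it is discrete. This is the argument of \cite{GPgeom}.

Otherwise $L_N\mid d$ and $d\geq5$. For $N\geq5$ we have $L_N\geq(N-1)(N-2)>N$. So $d>N$ in all cases, and $\alpha=N/d<1$. By \eqref{E:angles}, $X_1(N)^\alpha$ is a complete hyperbolic orbifold with cusps. Its holonomy group is discrete and uniformizes it, as noted in \cite{GP}.

\subsection{\bf Reduction to the case $\boldsymbol{\alpha=N/d<1}$}
From here to the end of \S\ref{S:small}, we assume that $\bG^\alpha$ is discrete. By Lemma \ref{L:f}, it is a non-cocompact lattice and $\mu$ has finite order $d\geq2$. If $d\in\{2,3,4,6\}$, then $\alpha/N=1/d$ and there is nothing to prove. So we also assume that $d\notin\{2,3,4,6\}$. Then $\alpha$ has a conjugate other than itself.

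\begin{prop}\label{P:red}
One has $\alpha=N/d<1$.
\end{prop}

\begin{proof}
Suppose that $j\geq1$. There is a conjugate $\alpha'$ with $j'\neq j$. Indeed, if $d>N$ we can take $\alpha'=N/d$. If $d<N$, any two conjugates differ by more than $1$.

First assume that $4\mid N$ and $j=N/2-1$. Let $\cc$ be a cusp of type $1/2$. Since $0\leq b\leq1/4$, Lemma \ref{L:K}(2) and \eqref{E:exp} give
$$\epsilon_{\alpha'}(\cc)\leq1/4<1/2\leq\epsilon_\alpha(\cc)\,.$$
This contradicts Corollary \ref{C:m}.

In the other cases $K_j$ vanishes at no cusp. By Corollary \ref{C:m}, $K_{j'}/K_j$ is holomorphic on $\HH$, and it is therefore holomorphic at the cusps too. If $j'=0$, it is a non-zero holomorphic modular form of weight $-1$, which is impossible. If $j'\geq1$, it has weight $0$ and is constant, which contradicts Lemma \ref{L:K}(1).

So $j=0$, that is, $\alpha=aN/d<1$ for some $a\geq1$. Take $\alpha'=N/d$ and a cusp $\cc$ of type $1/N$. Then $m_{\alpha'}(\cc)=1/a$, and so $a=1$.
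\end{proof}

It remains to prove that $L_N\mid d$. Let $r$ be the least prime which does not divide $d$. Some integer in $]1,d/2[$ is prime to $d$, so $r<d/2$. Thus $r\alpha$ is a conjugate of $\alpha$, and we distinguish two cases according to its size. We will use the inequality
\begin{equation}\label{E:primes}
\prod_{p<r,\ p\text{ prime}}p\;>\;r^2/2\qquad\text{for every prime }r\geq7\,.
\end{equation}
It holds for $r=7$, and follows for larger primes by induction from Bertrand's postulate.

\subsection{\bf The case $\boldsymbol{r\alpha<1}$}

\subsubsection{}
We first show that the developing map has no unexpected symmetry. Discreteness is not used here.

\begin{lemma}\label{L:sym}
Let $0<\alpha<1$, and let $g\in{\rm PSL}_2(\R)$ send $\infty$ into $\mathbb P^1(\Q)$. If $V_\alpha\circ g=\delta\circ V_\alpha$ for some $\delta\in\Aut(\D)$, then $g\in\overline\Gamma_1(N)$.
\end{lemma}

\begin{proof}
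Write $g(\tau)=\gamma(A\tau+B)$ with $A>0$, $B\in\R$ and $\gamma\in{\rm SL}_2(\Z)$. Let $(c,k)$ be the bottom row of $\gamma$. We have $\Lambda_\alpha\circ g=\Lambda_\alpha$, so the exponent at $[\gamma\infty]$ vanishes, like the one at $[\infty]$. Thus $N\mid c$. By \eqref{E:iso}, $V_\alpha\circ\gamma$ is, up to a M\"obius transformation, the period map built from $\phi=(\theta(u)/\theta(u-P))^\alpha$ with $P=k/N$.

Proposition \ref{P:Lambda} and its proof apply to this $P$, and $\phi\phi^\vee=1$. So the Wronskian of $v_0,v_1$ has constant modulus, and it is a non-zero constant. The periods of $\phi\,du$ thus satisfy an equation $\ddot v=Q_k\,v$, and the Schwarzian derivative of $V_\alpha\circ\gamma$ is $-2Q_k$.

We compute $Q_k$ from one period. Set $\lambda=e^{2i\pi k/N}$. On the closed curve $y=1/2$ we have, up to a factor independent of $u$ and $\tau$,
$$
\phi=\prod_{n\geq0}\left(\frac{(1-q^n\xi)\,(1-q^{n+1}/\xi)}{(1-q^n\xi/\lambda)\,(1-q^{n+1}\lambda/\xi)}\right)^{\alpha}.
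$$
This is a power series in $\xi$ and $q/\xi$. The period along the curve is its constant term in $\xi$, namely $1+\alpha^2|1-\lambda|^2q+O(q^2)$. Hence
$$
Q_k=-16\pi^2\alpha^2\sin^2(\pi k/N)\,q+O(q^2)\,.
$$

Taking Schwarzian derivatives in the hypothesis gives $A^2Q_k(A\tau+B)=Q_1(\tau)$. Comparing leading terms, we get $A=1$ and
$$e^{2i\pi B}\sin^2(\pi k/N)=\sin^2(\pi/N)\,.$$
So $B\in\Z$ and $k\equiv\pm1$ modulo $N$, which proves the lemma.
\end{proof}

\subsubsection{}
We state the next result for any $\Delta$, since it will be used again in Section \ref{S:comm}.

\begin{prop}\label{P:degone}
Assume that $r\alpha<1$. For every discrete group $\Delta\subset\Aut(\D)$ containing $\bG^\alpha$, the map $f$ has degree one.
\end{prop}

\begin{proof}
By Corollary \ref{C:m}, the function $m_{r\alpha}$ equals $1$ on $Y_1(N)$ and $r$ at the cusps of positive exponent. The other cusps form the preimage of the cusps of $X_\Delta$. So no fiber of $f$ contains both a cusp and a point of $Y_1(N)$.

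Let $\Sigma\subset\D$ be the set of points lying above images of cusps. It is closed and discrete. The map $V_\alpha:\HH\to\D\setminus\Sigma$ is a local biholomorphism, and the induced map $Y_1(N)\to(\D\setminus\Sigma)/\Delta$ is proper.

Pull back by $V_\alpha$ the complete hyperbolic metric of $\D\setminus\Sigma$. The result is $\Gamma_1(N)$-invariant. By properness, a path of finite length for it stays above a compact subset of $Y_1(N)$. So this metric is complete, and $V_\alpha$ is the universal covering of $\D\setminus\Sigma$.

The lifts of the elements of $\Delta$ then form a Fuchsian group $\widetilde\Delta$, with $\HH/\widetilde\Delta=(\D\setminus\Sigma)/\Delta$. It contains $\overline\Gamma_1(N)$ with index $\deg f$. This index is finite, so $\widetilde\Delta$ preserves the set $\mathbb P^1(\Q)$ of parabolic points. By Lemma \ref{L:sym}, $\widetilde\Delta=\overline\Gamma_1(N)$.
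\end{proof}

At a cusp of type $c/N$ with $0<c<N$, formula \eqref{E:degree} now reads $1=n\,e_c/d$. So every $e_c$ divides $d$, and $L_N\mid d$.

\subsection{\bf The case $\boldsymbol{r\alpha>1}$}\label{S:small}
Set $\alpha'=r\alpha=rN/d$ and $k=\lfloor\alpha'\rfloor\geq1$. Since $d>N$ and $d>2r$, we have
\begin{equation}\label{E:ineq}
k<r,\qquad kd<rN,\qquad N\geq2k+1\,.
\end{equation}
Let $\cc$ be a cusp of type $t=c/N$, with $1\leq c\leq N/(k+1)$ and $(N,c)\neq(4,2)$. By Lemma \ref{L:K}(2), $K_k$ does not vanish at $\cc$. The three arguments of $b$ in \eqref{E:exp} lie in $[0,1]$, so
$$
\epsilon_{\alpha'}(\cc)=t\,\big|\alpha'(1-t)-k\big|\qquad\text{and}\qquad m_{\alpha'}(\cc)=\Big|\,r-\frac{kd}{N-c}\,\Big|\,.
$$
By Corollary \ref{C:m}, it follows that
\begin{equation}\label{E:div}
N-c\ \text{ divides }\ kd\qquad\text{for }1\leq c\leq\frac N{k+1},\quad(N,c)\neq(4,2)\,.
\end{equation}

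\subsubsection{}
Suppose that $k=1$. If $N=4$, we get $3\mid d$. Otherwise $d$ is divisible by every integer in $[N/2,N-1]$. Every positive integer less than $N$ has a multiple in this interval. So $L_N\mid d$ in both cases.

\subsubsection{}
Suppose that $k\geq2$ and $N\geq2k+2$. Then \eqref{E:div} applies to $c=1,2$, so $(N-1)(N-2)$ divides $kd$. By \eqref{E:ineq}, $rN>N(N-3)$, that is, $r\geq N-2$. The prime $r$ does not divide $kd$, so it is neither $N-2$ nor $N-1$. Hence $r\geq N\geq6$, and $d<rN/k\leq r^2/2$. This contradicts \eqref{E:primes}, because every prime less than $r$ divides $d$.

\subsubsection{}
Suppose that $k\geq2$ and $N=2k+1$. Then $r\geq3$ and
$$2r<d<rN/k\leq5r/2\,.$$
By \eqref{E:primes}, $r\leq5$. If $r=3$, then $d=7$, whereas $d$ must be even. If $r=5$, then $6\mid d$, so $d=12$. The inequality $12k<5(2k+1)$ then gives $k=2$ and $N=5$, and $L_5=12$ divides $d$.

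This completes the proof of Theorem \ref{T:real}.\qed

\subsection{\bf Proof of Theorem \ref{T:main}}
For $0<\alpha<1$, the congruence in Theorem \ref{T:real} means that $\alpha=N/d$ with $d>N$. Among the pairs with $2\leq N<d$ and $d\in\{2,3,4,6\}$, the only one with $L_N\nmid d$ is $(N,d)=(5,6)$. This gives the list.

The conifold $X_1(5)^{5/6}$ is a sphere with angles $0$, $0$, $4\pi/3$ and $2\pi$, so its area is $2\pi/3$. By \eqref{E:degree}, $f$ is ramified at the point of angle $4\pi/3$. So $\D/\bG^\alpha$ has area at most $\pi/3$, and $\bG^\alpha$ is conjugate to ${\rm PSL}_2(\Z)$.

Finally, for any $\alpha\in\,]0,1[$, the group $\bG^\alpha$ contains a parabolic element and a rotation of angle $2\pi\alpha(1-1/N)\in\,]0,2\pi[$. So it is not elementary. A non-elementary subgroup of ${\rm PSL}_2(\R)$ is discrete or dense.\qed

\section{\bf Arithmeticity and commensurability}\label{S:comm}

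We now prove Theorem \ref{T:arith}. Throughout, $\alpha=N/d$ and $\bG=\bG^\alpha$ is discrete.

\subsection{\bf The trace field}
By \eqref{E:traces}, the invariant trace field $\mathbf k$ of $\bG$ is contained in $\Q(\mu)\cap\R=\Q(\cos(2\pi/d))$. Let $\sigma$ be an automorphism of $\CC$ which fixes $\mathbf k$ pointwise. By \eqref{E:galois}, the adjoint representations of $\rho_\mu$ and $\rho_{\sigma\mu}$ have the same character. The first is irreducible, because $\bG$ is a lattice. So they are isomorphic, and $\rho_{\sigma\mu}$ has discrete image. Theorem \ref{T:real} then gives $\sigma\mu=\mu^{\pm1}$. Hence $\mathbf k=\Q(\cos(2\pi/d))$.

This field is $\Q$ exactly when $d\in\{2,3,4,6\}$. In that case all the squared traces are integers, by \eqref{E:traces}. Assertion (1) follows from \S\ref{S:fuchs}.

\subsection{\bf The commensurator}
Assume that $d\notin\{2,3,4,6\}$, so that $L_N\mid d$. The commensurator $\Delta$ of $\bG$ is discrete, and Section \ref{S:crit} applies to it. Since $\bG$ uniformizes $X_1(N)^\alpha$, the map $f$ is an orbifold covering of degree $D=[\Delta:\bG]$. So, away from the cusps, the orders of the points satisfy
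\begin{equation}\label{E:orders}
o\big(f(p)\big)=o(p)\cdot\deg_pf\,.
\end{equation}
We must show that $D=1$. By the {\it ramification} of a set we mean the sum of $\deg_pf-1$ over its points. For $N\leq5$ both curves have genus $0$, and the total ramification is $2D-2$.

\subsubsection{\bf The case $\boldsymbol{N\geq6}$}
Since $L_N\mid d$, we have $r\geq N$, hence $r\geq7$, and also $4\mid d$. By \eqref{E:primes}, $d>r^2\geq rN$. So $r\alpha<1$, and Proposition \ref{P:degone} applies.

\subsubsection{\bf The case $\boldsymbol{N=5}$}
Here $12\mid d$. The orbifold has two cusps and two cone points $p_1,p_2$, of orders $d/4$ and $d/6$. The integer $d/2-1$ is prime to $d$, so $\alpha'=5/2-\alpha$ is a conjugate of $\alpha$. Its integer part is $2$.

For $t\in\frac15\Z$ we have $b(3t)=b(2t)$. So \eqref{E:exp} gives $\epsilon_{\alpha'}=\epsilon_\alpha$, and $m_{\alpha'}(p_1)=m_{\alpha'}(p_2)=1$. The form $K_2$ has weight $1$ for a group of index $12$, and it vanishes at no cusp. By the valence formula it has a single zero $p_0\in Y_1(5)$, which is simple. Thus $p_0$ is the only point where $m_{\alpha'}=2$. It is therefore alone in its fiber, and its ramification is $D-1$.

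The fiber over a cusp of $X_\Delta$ has at most two points, so its ramification is at least $D-2$. This leaves at most $1$ for the fibers through $p_1$ and $p_2$. If $f(p_1)=f(p_2)$, then \eqref{E:orders} gives $3\deg_{p_1}f=2\deg_{p_2}f$. So $\deg_{p_2}f\geq3$, which is too much. Hence $f(p_1)\neq f(p_2)$. By \eqref{E:orders}, all the other points of these two fibers are ramified. If $D\geq2$, each of the two fibers then contains a ramified point, which is again too much. So $D=1$.

\subsubsection{\bf The case $\boldsymbol{N\leq4}$}
By \eqref{E:angles} and \S\ref{S:mod}, $\bG$ is the triangle group
\begin{equation}\label{E:triangles}
(2,d,\infty),\qquad(3,d/2,\infty),\qquad(d/3,d,\infty)
\end{equation}
for $N=2,3,4$ respectively. The two finite orders are distinct. The maximality of such a group is classical, and we recall the argument.

The orbifold $\D/\Delta$ has genus $0$ and one cusp, so it has at least two cone points. We choose two. The cusp accounts for ramification $D-1$, so these two points have at least $D+1$ preimages. The local degrees at these preimages add up to $2D$, and by \eqref{E:orders} only the two cone points of $\D/\bG$ can be unramified. So both of them occur among the preimages and are unramified, and all other local degrees equal $2$.

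Consider the fiber through the cone point of larger order. This order is at least $3$, so by \eqref{E:orders} the fiber contains no other point. Thus $D=1$, and assertion (2) is proved.

\subsection{\bf The commensurability classes}

\subsubsection{}
We will need the area for $N\geq5$:
\begin{equation}\label{E:area}
{\rm Area}\big(X_1(N)^\alpha\big)=2\pi\,(1-\alpha)\,\big|\chi_{\rm top}\big(Y_1(N)\big)\big|\,.
\end{equation}
For prime $N$ this is the formula of \cite[\S6.4]{GP}. In general, let $I$ be the index of $\overline\Gamma_1(N)$, so that $|\chi_{\rm top}(Y_1(N))|=I/6$. By the Gauss--Bonnet formula, it suffices to prove that $\sum_\cc w\,b(t)=I/6$. This says that $b(c/N)$ has mean $1/6$ over the elements $(c,k)$ of order $N$ in $(\Z/N\Z)^2$. Now the sum of $b(c/n)-1/6$ over all of $(\Z/n\Z)^2$ is $-1/6$ for every $n\geq1$. M\"obius inversion gives the claim.

\subsubsection{}
Suppose that $(N,d)$ and $(N',d')$ give commensurable non-arithmetic lattices. By assertion (2) they are conjugate, so the two orbifolds are isometric.

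For $N\geq5$ we have $e_c\leq N^2/4<(N-1)(N-2)\leq d$. So every cusp of $X_1(N)$ is a cusp or a cone point of the orbifold. Its regular part is then $Y_1(N)$, of Euler characteristic at most $-2$. For $N\leq4$ the regular part has Euler characteristic $-1$. Hence $N$ and $N'$ are both at most $4$, or both at least $5$.

In the first case we compare the signatures \eqref{E:triangles}, with $d,d'\notin\{2,3,4,6\}$. The only coincidence is between $(N,d)=(3,18)$ and $(4,9)$.

In the second case, \eqref{E:area} gives $N/d=N'/d'$. Both $d$ and $d'$ are multiples of $12$, so each is the conductor of the corresponding field in assertion (1). These fields are equal, so $d=d'$, and then $N=N'$. This proves assertion (3), and Theorem \ref{T:arith}.\qed

\end{document}
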